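# A short proof of the large deviation principle for non-intersecting θ-Bernoulli walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guionnet and Huang proved that non-intersecting θ-Bernoulli walks satisfy a large deviation principle governed by $1/\theta$ times the lozenge surface tension. Their proof rests on dynamical loop equations. We give a short, elementary proof for all $\theta>0$. A group of consecutive particles can be wrapped around a circle at negligible cost. There its partition function is exactly a product of sine binomial coefficients, whose three factorials give the three Lobachevsky functions. This one computation yields both bounds. We also extend the resulting asymptotics of skew Macdonald polynomials from $q=e^{-c/N}$ to every sequence $q_N\to1$ in $(0,1]$.

## 1. Introduction

### The theorem

Fix $\theta>0$. A *configuration* is a vector $x\in\mathbb R^n$ with $x_{i+1}-x_i\in\theta+\mathbb Z_{\ge0}$. A *walk* with $n$ particles and $m$ steps is a sequence of configurations $x(0),\dots,x(m)$ with jumps $e(t)=x(t+1)-x(t)\in\{0,1\}^n$. Write $|e|=\sum_i e_i$. The non-intersecting θ-Bernoulli random walk has transition probabilities
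$$
\mathbb P(x\to x+e)=2^{-n}\frac{V(x+\theta e)}{V(x)},\qquad V(x)=\prod_{i<j}(x_j-x_i).
$$
The *height function* of an $N$-particle walk is
$$
G_x(u,s)=\frac1N\sum_{i=1}^N\min\{\theta,\ (Nu-x_i(Ns))^+\},
$$
where the trajectories are interpolated linearly and held constant after the last step. Thus $G_x$ measures the length of the rods $[x_i,x_i+\theta]/N$ lying to the left of $u$.

Let $\mathcal T$ be the closed triangle with vertices $(0,0),(1,0),(1,-1)$. For $\zeta\in\mathcal T$ put
$$
\sigma(\zeta)=\frac{\Lambda(\pi(1-\zeta_1))+\Lambda(-\pi\zeta_2)+\Lambda(\pi(\zeta_1+\zeta_2))}{\pi},\qquad \Lambda(\alpha)=-\int_0^\alpha\log|2\sin w|\,dw .
$$

We make the same assumptions as [GH].

- $T>0$, and $h_0,h_T$ are the distribution functions of compactly supported measures of mass $\theta$ and density at most $1$.
- The set $\mathcal A$ of Lipschitz functions $H$ on $\mathbb R\times[0,T]$ with $\nabla H\in\mathcal T$ a.e., $H(\cdot,0)=h_0$ and $H(\cdot,T)=h_T$ is nonempty.
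- $y=y^{(N)}$ and $z=z^{(N)}$ are $N$-particle configurations with coordinates $O(N)$. Lebesgue measure on their rods converges weakly to $dh_0$ and $dh_T$ respectively.
- $M/N\to T$, and the set $\mathcal P_N$ of $M$-step walks from $y$ to $z$ is nonempty for large $N$.

We use the uniform norm on $\mathbb R\times[0,T]$. Define
$$
\mathcal E(H)=\iint\sigma(\nabla H)\,du\,ds,\qquad \Sigma(h)=\iint\log|u-u'|\,dh(u)\,dh(u'),
$$
$$
\mathcal J(H)=-\mathcal E(H)-\tfrac12\big(\Sigma(h_T)-\Sigma(h_0)\big).
$$

**Theorem** ([GH, Theorem 1.6]). *Start the random walk at $y$.*

1. *For every $H\in\mathcal A$,*
$$
\lim_{\varepsilon\to0}\limsup_{N\to\infty}\frac1{N^2}\log\mathbb P\big(x\in\mathcal P_N,\ \|G_x-H\|\le\varepsilon\big)=-\frac{\mathcal J(H)}\theta-T\log2,
$$
*and the same holds with $\liminf$.*
2. *$\mathcal J$ has compact level sets in $\mathcal A$.*
3. *Conditioned on $x\in\mathcal P_N$, the function $G_x$ satisfies a large deviation principle with speed $N^2$. The good rate function is $(\mathcal J-\min_{\mathcal A}\mathcal J)/\theta$ on $\mathcal A$ and $+\infty$ elsewhere. It has a unique minimizer.*

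### Previous work

For $\theta=1$ the walks are lozenge tilings. The theorem is then a case of the variational principle of Cohn, Kenyon and Propp [CKP], who computed $\sigma$ from Kasteleyn determinants on a torus. Sheffield [S] and Lammers and Tassy [LT] proved large deviation principles for broad classes of random surfaces, with an abstractly defined surface tension.

For general $\theta$, the only proof I know is that of Guionnet and Huang [GH]. They reduce to constant slopes, smooth the profile with a Cauchy kernel, and construct an analytic drift from its complex slope. They evaluate an exponential martingale with the dynamical loop equations of Gorin and Huang [GoH], and identify $\sigma$ through contour integrals of the dilogarithm. Their lower bound also needs a hydrodynamic limit for the tilted walk and a uniqueness theorem for a complex Burgers-type equation. Semicontinuity of $\mathcal J$ and uniqueness of its minimizer are quoted from the literature, the latter from [DS].

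### What is new

We replace that whole analysis by Proposition 2, which sums the weights of all walks of bounded width. At a constant slope, the upper bound follows by cutting a walk into narrow strips, and the lower bound by placing narrow strips side by side. No loop equation, change of measure or law of large numbers is used, and the case $\theta=1$ is not assumed.

All three parts of the theorem are proved from textbook facts: the $q$-binomial theorem and the theorems of Rademacher, Lebesgue and Vitali. Section 7 recovers the applications to Jack and Macdonald polynomials and removes the restriction on the rate at which $q\to1$.

Several ingredients are known, and we reprove what we need.

- Identity (6) gives the eigenvalues of Macdonald's difference operators on constants [M, VI.3]. Its restriction to a finite lattice appears in the compactified Ruijsenaars–Schneider model of van Diejen and Vinet [DV].
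- The rational limit of (6) and the Taylor estimate (4) are used in [GH, Section 2]. That paper also counts packed clusters to treat density one.
- Cutting into almost flat pieces and gluing by maxima and minima is the scheme of [CKP].

**Conventions.** Constants depend only on $\theta$ unless stated otherwise. If two walks of the same size satisfy $x_1(0)-x_1'(0)\in\mathbb Z$, we say they lie on the same lattice. Their coordinatewise maximum and minimum are then walks. We will twice use the inequality
$$
\sum_{l\ge1}\log^+(w/l)\le\int_0^w\log(w/l)\,dl=w .
$$

## 2. The weight is local

For a $C^2$ function $F$ and $\chi\in\{-1,0,1\}$, put
$$
R_F(d,\chi)=F(d+\theta\chi)-F(d)-\theta\big(F(d+\chi)-F(d)\big).
$$
For a walk $x$, put
$$
U_F(x)=\sum_{t=0}^{m-1}\sum_{i<j}R_F\big(x_j(t)-x_i(t),\ e_j(t)-e_i(t)\big),\qquad U=U_{\log}.
$$
With $V_F(x)=\prod_{i<j}e^{F(x_j-x_i)}$, telescoping gives
$$
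\prod_{t=0}^{m-1}\frac{V_F(x(t)+\theta e(t))}{V_F(x(t))}=\left(\frac{V_F(x(m))}{V_F(x(0))}\right)^{\theta}e^{U_F(x)}. \tag{1}
$$
In particular, once the endpoints are fixed, the probability of a walk is proportional to $e^{U(x)}$. We call $e^{U(x)}$ its *weight*.

Since $R_F$ is linear in $F$ and vanishes for affine $F$, Taylor's formula gives
$$
|R_F(d,\chi)|\le C|\chi|\sup_I|F''|, \tag{2}
$$
where $I$ is the smallest interval containing $d$, $d+\chi$ and $d+\theta\chi$. For $l\ge1$,
$$
d\ge\theta l\ \text{ and }\ d+\chi\ge\theta l\quad\Longrightarrow\quad \min I\ge\min(1,\theta)\,l. \tag{3}
$$
Indeed, if $\chi=-1$ then $d-\theta\ge\theta(l-1)+1$. Taking $l=j-i$, the term of $U$ indexed by $(i,j,t)$ has absolute value at most
$$
C\,\frac{|e_j(t)-e_i(t)|}{(j-i)^2}. \tag{4}
$$

A *site* is a pair $(i,t)$ with $1\le i\le n$ and $0\le t<m$. A *box* $B$ is a set of sites that is a product of two integer intervals. The walk formed by the corresponding particles and steps is denoted $x|_B$.

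**Lemma 1.**

*(a) If disjoint boxes $B_k$, with $n_k$ particles and $m_k$ steps, cover all but $D$ sites, then*
$$
U(x)=\sum_kU(x|_{B_k})+O\Big(D+\sum_km_k\log(2n_k)\Big).
$$

*(b) If $e_i(t)\ne e_{i+1}(t)$ at only $K$ sites, then $|U(x)|\le C\sqrt{nmK}$.*

*Proof.* (a) By (4), the terms involving any one site total $O(1)$. At each time, at most $2\min(l,n_k)$ pairs with $j-i=l$ have exactly one site in $B_k$. Finally, $\sum_l\min(l,n_k)/l^2=O(\log 2n_k)$.

(b) At most $\min(nm,lK)\le\sqrt{nmKl}$ terms with $j-i=l$ are nonzero, and $\sum_l l^{-3/2}<\infty$. ∎

## 3. Summing over narrow walks

We first record the elementary properties of $\sigma$. Write $\pi\sigma=\sum_{k=1}^3\Lambda(\alpha_k)$, where $\alpha_k\ge0$ and $\sum\alpha_k=\pi$. Since $\Lambda(0)=0$ and $\Lambda(\pi-\alpha)=-\Lambda(\alpha)$, the continuous function $\sigma$ vanishes on $\partial\mathcal T$. In the interior, with $c_k=\cot\alpha_k$, the Hessian of $-\pi\sigma$ in $(\alpha_1,\alpha_2)$ is
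$$
\begin{pmatrix}c_1+c_3&c_3\\c_3&c_2+c_3\end{pmatrix}.
$$
Its determinant is $c_1c_2+c_2c_3+c_3c_1=1$, and $c_1+c_3=\sin\alpha_2/(\sin\alpha_1\sin\alpha_3)>0$. So $\sigma$ is concave and nonnegative. It is strictly concave on every segment not contained in an edge.

For a mean gap $g\ge\theta$ and a speed $v\in[0,1]$, define
$$
\tau(g,v)=\frac g\theta\,\sigma\Big(\frac\theta g,-\frac{\theta v}g\Big).
$$
This function is continuous, nonnegative and concave in $v$. It vanishes if $g=\theta$ or $v\in\{0,1\}$.

Let $L\in n\theta+\mathbb Z_{\ge1}$. An $n$-particle configuration is *$L$-narrow* if $x_n-x_1\le L-\theta$. A walk is $L$-narrow if all its configurations are.

**Proposition 2.** *Fix an $L$-narrow configuration and $k_0,\dots,k_{m-1}\in\{0,\dots,n\}$. Let $W$ be the total weight of the $L$-narrow walks that start there and have $|e(t)|=k_t$ for all $t$. Then*
$$
\log W=n\sum_{t=0}^{m-1}\tau\Big(\frac Ln,\frac{k_t}n\Big)+O(m\log L+nL). \tag{5}
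$$

*Proof.* **Step 1: an exact sum.** Let $S(x)=\prod_{i<j}\sin(\pi(x_j-x_i)/L)$. By Vandermonde's formula, $S(x)$ is a constant times $\det[e^{2\pi\mathrm i\alpha x_j/L}]_{j,\alpha}$, where $\alpha$ runs over $-\frac{n-1}2,\dots,\frac{n-1}2$ in unit steps. Multilinearity in the rows gives
$$
\sum_{e\in\{0,1\}^n}b^{|e|}S(x+\theta e)=S(x)\prod_\alpha\big(1+b\,e^{2\pi\mathrm i\alpha\theta/L}\big).
$$
Extracting the coefficient of $b^k$ by the $q$-binomial theorem, we get
$$
\sum_{|e|=k}\frac{S(x+\theta e)}{S(x)}=\frac{\Pi_n}{\Pi_k\Pi_{n-k}},\qquad \Pi_k=\prod_{l=1}^k2\sin\frac{\pi\theta l}L. \tag{6}
$$

A vector $x$ is a narrow configuration exactly when its $n$ cyclic gaps, $x_{i+1}-x_i$ and $x_1+L-x_n$, lie in $\theta+\mathbb Z_{\ge0}$. Suppose $x$ is a narrow configuration and $x+e$ is not. Then some cyclic gap equal to $\theta$ has decreased by one. That gap is zero in $x+\theta e$, so $S(x+\theta e)=0$.

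We may therefore iterate (6). Summing over the walks in the statement,
$$
\sum_x\prod_t\frac{S(x(t)+\theta e(t))}{S(x(t))}=\prod_t\frac{\Pi_n}{\Pi_{k_t}\Pi_{n-k_t}}. \tag{7}
$$

**Step 2: the right side of (7).** The function $l\mapsto\log(2\sin(\pi\theta l/L))$ is unimodal. It is $O(\log L)$ on $[1,n]$, because $L-\theta n\ge1$. Its integral over $[0,1]$ is also $O(\log L)$. Comparing sum and integral,
$$
\log\Pi_k=-\frac L{\pi\theta}\Lambda\Big(\frac{\pi\theta k}L\Big)+O(\log L).
$$
Since $-\Lambda(\alpha)=\Lambda(\pi-\alpha)$, this gives
$$
\log\frac{\Pi_n}{\Pi_k\Pi_{n-k}}=\frac L\theta\,\sigma\Big(\frac{\theta n}L,-\frac{\theta k}L\Big)+O(\log L)=n\,\tau\Big(\frac Ln,\frac kn\Big)+O(\log L).
$$

**Step 3: the left side of (7).** Apply (1) with $F(d)=\log\sin(\pi d/L)$, so that $V_F=S$. In a narrow configuration, a distance $d=x_j-x_i$ with $j-i=l$ satisfies
$$
d\ge\theta l,\qquad L-d\ge\theta(n-l).
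$$
Hence $\sin(\pi d/L)\ge2\theta\min(l,n-l)/L$. At most $n$ pairs share each value of $\min(l,n-l)$, so
$$
0\le-\log S(x)\le n\sum_{l\ge1}\log^+\frac L{2\theta l}\le\frac{nL}{2\theta}.
$$

Next, $F''(d)=-\sum_{p\in\mathbb Z}(d-pL)^{-2}$, so $|(F-\log)''(d)|\le C(L-d)^{-2}$ on $(0,L)$. Use (2), and apply (3) to $L-d$ and $-\chi$. Each term of $U_F-U$ with $j-i=l$ is then $O((n-l)^{-2})$. There are $n-l$ such terms per step, so $U_F-U=O(m\log L)$.

By (1), each summand on the left of (7) equals $\exp(U(x)+O(m\log L+nL))$. This proves (5). ∎

## 4. Flat squares

Fix $g\ge\theta$ and $v\in[0,1]$. In this section constants may also depend on $g$ and $v$. A walk with $n$ particles and $n$ steps is *$\delta$-flat* if
$$
|x_i(t)-x_1(0)-g(i-1)-vt|\le\delta n\qquad\text{for all } i,t.
$$
A *filling* of a walk $x^0$ is a walk $x$ of the same size, with the same initial and final configurations, such that $x_1(t)\ge x^0_1(t)$ and $x_n(t)\le x^0_n(t)$ for all $t$. If $x^0$ is part of a larger walk, replacing it by a filling again gives a walk.

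**Proposition 3.** *For every $\eta>0$ there is $\delta>0$ such that the following hold for all large $n$.*

*(a) The $\delta$-flat walks with $x_1(0)=0$ have total weight at most $e^{n^2(\tau(g,v)+\eta)}$.*

*(b) The fillings of any $\delta$-flat walk $x^0$ have total weight at least $e^{n^2(\tau(g,v)-\eta)}$.*

*Proof of (a).* Let $p=\lfloor\sqrt\delta\,n\rfloor$. Divide the particles into $\lfloor n/p\rfloor$ strips of $p$ consecutive particles, with fewer than $p$ left over. Let $L$ be the least element of $p\theta+\mathbb Z$ that is at least $gp+2\delta n+1$. Then $L/p=g+O(\sqrt\delta)$.

In a flat walk every strip is $L$-narrow. Moreover, if $k_t$ is the number of jumps in a given strip at step $t$, the time average of $k_t/p$ is $v+O(\delta)$.

Fix the initial configuration and the numbers $k_t$ for every strip. For fixed $\delta$ there are $e^{o(n^2)}$ choices. Also fix the jumps of the leftover particles, for which there are at most $2^{pn}$ choices.

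By Lemma 1(a), the weight is the product of the weights of the strips, up to a factor $e^{O(\sqrt\delta n^2)}$. Sum over each strip separately, using Proposition 2 and Jensen's inequality in $v$. The total weight is at most
$$
\exp\big(n^2(\tau^*+O(\sqrt\delta)+o(1))\big),
$$
where $\tau^*$ is the maximum of $\tau$ within distance $O(\sqrt\delta)$ of $(g,v)$. Continuity of $\tau$ gives (a).

*Proof of (b) when $g=\theta$ or $v\in\{0,1\}$.* Here $\tau(g,v)=0$, and we use only the filling $x^0$ itself.

If $v=0$, at most $2\delta n^2$ sites have $e_i(t)=1$. If $v=1$, at most $2\delta n^2$ sites have $e_i(t)=0$. If $g=\theta$, at most $2\delta n$ gaps exceed $\theta$ at each time. The pattern $(e_i,e_{i+1})=(1,0)$ can occur only at such gaps, and its occurrences alternate with those of $(0,1)$.

In all three cases Lemma 1(b) applies with $K\le4\delta n^2+n$. Thus $U(x^0)=O(\sqrt\delta\,n^2)$, which suffices.

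*Proof of (b) when $g>\theta$ and $0<v<1$.* We first build a family of very flat walks with the right total weight, and then correct their boundary values.

Put $p=\lfloor\sqrt n\rfloor$ and $k=\lfloor vp\rfloor$, and choose $L\in p\theta+\mathbb Z_{\ge1}$ with $L=gp+O(1)$. Consider the $L$-narrow walks with $p$ particles and $n$ steps that start from $(x_1^0(0)+\theta(i-1))_{i\le p}$ and make exactly $k$ jumps at every step. By Proposition 2, their total weight is $\exp(pn(\tau(g,v)+o(1)))$. The first particle has at most $2^n=e^{o(pn)}$ trajectories. So the same estimate holds for some subfamily $\mathcal S$ in which that trajectory is fixed.

Choose any $\lceil n/p\rceil$ members of $\mathcal S$, with repetition allowed. Translate them by $0,L,2L,\dots$ and place them side by side. They are narrow and share their first trajectory, so the result $\xi$ is a walk. It has between $n$ and $n+p$ particles. By Lemma 1(a), summing over all choices gives
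$$
\sum_\xi e^{U(\xi)}=\exp\big(n^2(\tau(g,v)+o(1))\big). \tag{8}
$$
Each strip has width at most $L$, and its centre of mass moves at speed exactly $k/p$. Hence every $\xi$ satisfies
$$
\xi_i(t)=x_1^0(0)+g(i-1)+vt+O(\sqrt n). \tag{9}
$$

Now define
$$
\begin{aligned}
x_i^-(t)&=\max\{x_i^0(0),\ \ x_i^0(n)-(n-t),\ \ x_1^0(t)+\theta(i-1)\},\\
x_i^+(t)&=\min\{x_i^0(0)+t,\ \ x_i^0(n),\ \ x_n^0(t)-\theta(n-i)\}.
\end{aligned}
$$
All six expressions are walks on the lattice of $x^0$. We have $x^-\le x^0\le x^+$, with equality at $t=0$ and $t=n$. Also $x_1^-=x_1^0$ and $x_n^+=x_n^0$. Therefore
$$
\hat\xi_i=\max\{x_i^-,\min\{x_i^+,\xi_i\}\},\qquad 1\le i\le n,
$$
is a filling of $x^0$.

By (9) and the flatness of $x^0$, for large $n$ we have $x_i^-(t)\le\xi_i(t)\le x_i^+(t)$ whenever the six numbers
$$
vt,\quad(1-v)(n-t),\quad(g-\theta)(i-1),\quad(1-v)t,\quad v(n-t),\quad(g-\theta)(n-i)
$$
are at least $2\delta n$. So $\hat\xi$ and $\xi$ agree on a fixed box that omits only $O(\delta n^2)$ of their sites.

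Lemma 1(a) now gives $U(\hat\xi)=U(\xi)+O(\delta n^2)$. Since $\xi$ is determined by its jumps, the map $\xi\mapsto\hat\xi$ is at most $2^{O(\delta n^2)}$-to-one. Together with (8), this proves (b) for small $\delta$. ∎

## 5. General profiles

For a Lipschitz function, the condition $\nabla H\in\mathcal T$ a.e. is equivalent to
$$
0\le H(u+r,s)-H(u,s)\le r,\qquad H(u,s+r)\le H(u,s)\le H(u+r,s+r) \tag{10}
$$
for all $r\ge0$ for which these are defined. Let $\mathcal K$ be the set of such functions that equal $0$ for $u\le-A$ and $\theta$ for $u\ge A$. It is compact by Arzelà–Ascoli. For a large fixed $A$, it contains $\mathcal A$ as a closed subset, and it contains every $G_x$ with $x\in\mathcal P_N$.

Fix $H\in\mathcal A$. The position at time $s$ of the particle with label $a\in(0,1)$ is
$$
X(a,s)=\min\{u:H(u,s)\ge\theta a\}.
$$
Then $H(X(a,s),s)=\theta a$, and (10) gives
$$
X(a+r,s)-X(a,s)\ge\theta r,\qquad 0\le X(a,s+r)-X(a,s)\le r. \tag{11}
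$$

**Lemma 4.** *$X$ is differentiable a.e. in $\Omega=(0,1)\times(0,T)$, and $\int_\Omega\tau(\nabla X)=\mathcal E(H)/\theta$.*

*Proof.* Since $X(\cdot,s)$ is a quantile function, the map $(a,s)\mapsto(X(a,s),s)$ sends Lebesgue measure to $\theta^{-1}\partial_uH\,du\,ds$. By Rademacher's theorem, for a.e. $(a,s)$ the function $H$ is therefore differentiable at $(X(a,s),s)$, with a gradient $(\rho,-\rho v)$ in which $\rho>0$.

Take such a point and fix $\gamma>0$. As $r=|(\alpha,\beta)|\to0$,
$$
H\big(X(a,s)+\theta\alpha/\rho+v\beta\pm\gamma r,\ s+\beta\big)=\theta(a+\alpha)\pm\rho\gamma r+o(r).
$$
By monotonicity of $H$ in $u$, the value $X(a+\alpha,s+\beta)$ lies between these two spatial arguments when $r$ is small. So $X$ is differentiable at $(a,s)$ with gradient $(\theta/\rho,v)$, and $\tau(\nabla X)=\sigma(\nabla H)/\rho$. Now change variables, noting that $\sigma(\nabla H)=0$ where $\partial_uH=0$. ∎

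**Lemma 5.** *There are walks $x^0\in\mathcal P_N$ with $\|G_{x^0}-H\|\to0$.*

*Proof.* Let $\xi_i(t)$ be the largest point of $y_i+\mathbb Z$ not exceeding $NX\big((i-\frac12)/N,\min(t/N,T)\big)$. By (11), $\xi$ is a walk. The number of $i$ with $X((i-\frac12)/N,s)\le u$ is $NH(u,s)/\theta+O(1)$, so $G_\xi\to H$ uniformly.

Since $\mathcal P_N\ne\emptyset$, we have $z_i-y_i\in\{0,\dots,M\}$. Hence
$$
x_i^0(t)=\max\big\{y_i,\ z_i-(M-t),\ \min\{y_i+t,\ z_i,\ \xi_i(t)\}\big\}
$$
is a walk from $y$ to $z$.

For $0<r\le\theta$, the inequality $NG_x(u,t/N)\ge\theta(i-1)+r$ is equivalent to $Nu\ge x_i(t)+r$. So at integer times $t$, passing from walks to height functions exchanges maxima and minima. The distribution functions of the rods of $y$ and $z$ converge uniformly, because their limits are continuous. Thus $G_{x^0}$ converges uniformly to
$$
\min\big\{h_0(u),\ h_T(u+T-s),\ \max\{h_0(u-s),\ h_T(u),\ H(u,s)\}\big\}.
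$$
By (10), this equals $H(u,s)$. ∎

Let $Z_N(H,\varepsilon)$ be the total weight of the walks $x\in\mathcal P_N$ with $\|G_x-H\|\le\varepsilon$.

**Proposition 6.** *For $H\in\mathcal A$,*
$$
\lim_{\varepsilon\to0}\limsup_{N\to\infty}\frac{\log Z_N(H,\varepsilon)}{N^2}=\lim_{\varepsilon\to0}\liminf_{N\to\infty}\frac{\log Z_N(H,\varepsilon)}{N^2}=\frac{\mathcal E(H)}\theta .
$$

*Proof.* Here constants depend only on $\theta$ and $T$. Fix $\eta>0$.

**Choice of boxes.** Let $Q$ be a closed axis-parallel square of side $r_Q\le\eta$, centred at a point $\omega\in\Omega$ where $X$ is differentiable. Put $\tau_Q=\tau(\nabla X(\omega))$. Let $\delta_Q$ be the number given by Proposition 3 for $(g,v)=\nabla X(\omega)$ and $\eta$. Call $Q$ *good* if:

- the concentric square of side $2r_Q$ lies in $\Omega$, and on it $X$ is within $\delta_Qr_Q/4$ of its tangent plane at $\omega$;
- the mean of $\tau(\nabla X)$ over $Q$ is within $\eta$ of $\tau_Q$.

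By Lemma 4 and Lebesgue's differentiation theorem, all sufficiently small squares around almost every point are good. Vitali's covering theorem gives finitely many disjoint good squares such that the integral of $1+\tau(\nabla X)$ over the rest of $\Omega$ is at most $\eta$. Consequently,
$$
\sum_Qr_Q^2\,\tau_Q=\mathcal E(H)/\theta+O(\eta). \tag{12}
$$

For each of these squares, choose a square box $B_Q$ of side $n_Q=r_QN+O(1)$ such that $(i/N,t/N)\in Q$ for all labels $i$ and times $t$ of $x|_{B_Q}$. For large $N$ these boxes leave at most $2\eta N^2$ sites uncovered. By Lemma 1(a),
$$
U(x)=\sum_QU(x|_{B_Q})+O(\eta N^2)\qquad(x\in\mathcal P_N). \tag{13}
$$

**Flatness.** Suppose $\|G_x-H\|\le\varepsilon$. We have $G_x(x_i(t)/N,t/N)=\theta(i-1)/N$. So for small $\varepsilon$ and large $N$, on each box,
$$
X\Big(\frac iN-\frac{2\varepsilon}\theta,\frac tN\Big)\le\frac{x_i(t)}N\le X\Big(\frac iN+\frac{2\varepsilon}\theta,\frac tN\Big).
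$$
Take $\varepsilon$ small in terms of the finitely many squares. Then on $B_Q$ the value $x_i(t)/N$ is within $\delta_Qr_Q/3$ of the tangent plane evaluated at $(i/N,t/N)$. Hence every $x|_{B_Q}$ is $\delta_Q$-flat.

**Upper bound.** A walk in $\mathcal P_N$ is determined by its jumps at the uncovered sites and by its restrictions to the boxes, each taken up to translation. For $\varepsilon$ as above, Proposition 3(a), (12) and (13) give
$$
Z_N(H,\varepsilon)\le2^{2\eta N^2}e^{O(\eta N^2)}\prod_Qe^{n_Q^2(\tau_Q+\eta)}=e^{N^2(\mathcal E(H)/\theta+O(\eta))}.
$$
Since $\eta$ is arbitrary, the upper bound follows.

**Lower bound.** Now let $\varepsilon>0$ be arbitrary, and take $\eta<\varepsilon/\theta$. For large $N$, the walk $x^0$ of Lemma 5 is $\delta_Q$-flat on every $B_Q$. Replace each $x^0|_{B_Q}$ by an arbitrary filling. Different choices give different walks $x\in\mathcal P_N$.

At any time, a replacement changes the height function only between the outer ends of the first and last rods of $x^0|_{B_Q}$. There the old and new heights lie in a common interval of length $\theta n_Q/N\le\theta\eta$. Hence $\|G_x-H\|\le\varepsilon$ for large $N$. By Proposition 3(b), (12) and (13),
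$$
Z_N(H,\varepsilon)\ge e^{-O(\eta N^2)}\prod_Qe^{n_Q^2(\tau_Q-\eta)}=e^{N^2(\mathcal E(H)/\theta-O(\eta))}.
$$
Let $N\to\infty$ and then $\eta\to0$. ∎

## 6. Proof of the theorem

**Part 1.** By (1), a walk $x\in\mathcal P_N$ has probability
$$
2^{-NM}\left(\frac{V(z/N)}{V(y/N)}\right)^\theta e^{U(x)}.
$$
In view of Proposition 6, it remains to show that $N^{-2}\log V(y/N)\to\Sigma(h_0)/(2\theta^2)$, and likewise for $z$.

If $\log|d|$ is replaced on both sides by $\log\max(|d|,\gamma)$, this follows from the weak convergence of $N^{-1}\sum_i\delta_{y_i/N}$ to $dh_0/\theta$. Since $y_j-y_i\ge\theta(j-i)$, the replacement changes the left side by at most
$$
\frac1N\sum_{l\ge1}\log^+\frac{\gamma N}{\theta l}\le\frac\gamma\theta .
$$
It changes the right side by $O(\gamma)$, because $dh_0$ has density at most $1$. Let $\gamma\to0$.

**Part 2.** Let $H_k\to H$ in $\mathcal A$. For fixed $\varepsilon$ and large $k$ we have $Z_N(H_k,\varepsilon/2)\le Z_N(H,\varepsilon)$ for all $N$. Proposition 6 then gives $\limsup_k\mathcal E(H_k)\le\mathcal E(H)$. So $\mathcal J$ is lower semicontinuous on the compact set $\mathcal A$.

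**Part 3: the large deviation principle.** If $H\in\mathcal K\setminus\mathcal A$, then $H$ has the wrong boundary values, so $Z_N(H,\varepsilon)=0$ for small $\varepsilon$ and large $N$. Thus Proposition 6 holds on all of $\mathcal K$ if we set $\mathcal E=-\infty$ outside $\mathcal A$.

An open set contains a ball around each of its points, and a closed subset of $\mathcal K$ is covered by finitely many small balls. This gives the large deviation lower and upper bounds for the weights $e^U$. Applied to $\mathcal K$ itself, these bounds give
$$
N^{-2}\log\sum_{x\in\mathcal P_N}e^{U(x)}\to\max_{\mathcal A}\mathcal E/\theta .
$$
The conditioned law is $e^U$ divided by this sum. Its rate function is therefore $(\max\mathcal E-\mathcal E)/\theta=(\mathcal J-\min\mathcal J)/\theta$, which is good by Part 2.

**Part 3: uniqueness.** Suppose $H_1\ne H_2$ both maximize $\mathcal E$. By concavity, so does $H=(H_1+H_2)/2$. The set $D=\{\nabla H_1\ne\nabla H_2\}$ has positive measure. By the strict concavity noted in Section 3, at almost every point of $D$ the two gradients lie on one edge of $\mathcal T$. There $\nabla H$ lies in the relative interior of that edge.

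The gradient of a Lipschitz function vanishes a.e. on its zero set, so $H_1\ne H_2$ a.e. on $D$. Choose a density point $\omega$ of $D$ with $H_1(\omega)\ne H_2(\omega)$. Let $\ell$ be an affine function with $\ell(\omega)=H(\omega)$ and gradient in the interior of $\mathcal T$. Let $H'$ be the pointwise median of $H_1$, $H_2$ and $\ell$. Then $H'\in\mathcal A$ by (10), and $H'=\ell$ near $\omega$.

Consider the quotients
$$
\frac{\sigma((1-r)\nabla H+r\nabla H')-\sigma(\nabla H)}r,\qquad r\downarrow0.
$$
They vanish for $|u|>A$, and by concavity they are at least $-\max\sigma$. At almost every point of $D$ near $\omega$ they tend to $+\infty$. Indeed, exactly one angle $\alpha_k$ of $\nabla H$ is zero there, it grows linearly in $r$, and $\Lambda'(0+)=+\infty$, while $\Lambda$ is smooth at the other two angles.

By Fatou's lemma, $\mathcal E((1-r)H+rH')>\mathcal E(H)$ for small $r$. This is a contradiction, and the theorem is proved. ∎

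## 7. Jack and Macdonald polynomials

Suppose that $y_{N+1-i}=\mu_i-\theta(i-1)$ and $z_{N+1-i}=\lambda_i-\theta(i-1)$ for partitions $\mu,\lambda$ with at most $N$ rows. Let $f$ be continuous on $[0,\infty)$, and put
$$
b_t=e^{f(t/N)},\qquad \mathcal F(H)=-\iint f(s)\,\partial_sH\,du\,ds .
$$
Let $\mathbb P^{b,q}$ be the law of the chain started at $y$ with transition probabilities proportional to
$$
b_t^{|e|}\prod_{i<j}\frac{q^{x_i+\theta e_i}-q^{x_j+\theta e_j}}{q^{x_i}-q^{x_j}}.
$$
Expressions at $q=1$ are understood as limits. In particular, the skew Macdonald polynomial $P_{\lambda'/\mu'}(b;q^\theta,q)$ becomes the skew Jack polynomial denoted $J_{\lambda'/\mu'}(b;\theta^{-1})$ in [GH].

**Corollary.** *For every sequence $q=q_N\in(0,1]$ tending to $1$,*
$$
\lim_{N\to\infty}\frac1{N^2}\log P_{\lambda'/\mu'}(b_0,\dots,b_{M-1};q^\theta,q)=\frac1\theta\max_{\mathcal A}(\mathcal E+\mathcal F).
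$$
*Under $\mathbb P^{b,q}$ conditioned on $\mathcal P_N$, the height function satisfies a large deviation principle with speed $N^2$. The good rate function is $(\max_{\mathcal A}(\mathcal E+\mathcal F)-\mathcal E-\mathcal F)/\theta$ on $\mathcal A$ and $+\infty$ elsewhere. It has a unique minimizer.*

The cases $q=1$ and $q=e^{-c/N}$, with $f\in C^1$, are Theorems 1.7 and 1.8 of [GH]. We order the two Macdonald parameters as in the path formula that precedes Theorem 1.8 there.

*Proof.* Write $q=e^{-\kappa}$ and $F(d)=\log(1-q^d)$, taking $F=\log$ if $q=1$. For $\kappa>0$ we have $F''(d)=-(\kappa/2)^2/\sinh^2(\kappa d/2)$. Hence $|F''|\le d^{-2}$ and $|(F-\log)''|\le\min(d^{-2},\kappa^2)$. By (2) and (3), uniformly on $\mathcal P_N$,
$$
|U_F-U|\le CNM\sum_{l\ge1}\min(l^{-2},\kappa^2)=O(\kappa NM)=o(N^2).
$$

The determinant argument for (6) shows that the normalizing constant of step $t$ is $\prod_{l=0}^{N-1}(1+b_tq^{\theta l})$, which does not depend on $x$. After extracting $q^{\theta e_i}$ from each pair factor, we can apply (1). The product of the extracted factors over a walk depends only on its endpoints. So the conditioned law is proportional to $e^{U_F(x)}\prod_tb_t^{|e(t)|}$.

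Macdonald's Pieri and tableau formulas [M, VI.6–7] state that
$$
P_{\lambda'/\mu'}(b;q^\theta,q)=\sum_{x\in\mathcal P_N}e^{\Psi(x)}\prod_tb_t^{|e(t)|},
$$
where $\Psi$ is the sum, over all occasions on which a distance $x_j-x_i$ drops from $d+1$ to $d$, of
$$
F(d+1-\theta)+F(d+\theta)-F(d+1)-F(d)=R_F(d+1,-1)+R_F(d,1).
$$
For each pair and each $d$, the numbers of moves $d+1\to d$ and $d\to d+1$ differ by at most one. Therefore
$$
|\Psi-U_F|\le C\sum_{i<j}\ \sum_{d\in\theta(j-i)+\mathbb Z_{\ge0}}d^{-2}=O(N\log N).
$$

During step $t$ we have $-\int\partial_sG_x\,du=\theta|e(t)|/N$. So, uniformly on $\mathcal P_N$, both of the above weights have the form
$$
\exp\big(U(x)+N^2\mathcal F(G_x)/\theta+o(N^2)\big).
$$
The linear functional $\mathcal F$ is continuous on $\mathcal K$, because uniform convergence in $\mathcal K$ implies weak-* convergence of the bounded gradients. Hence Proposition 6 holds for both weights, with $\mathcal E+\mathcal F$ in place of $\mathcal E$.

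The proof of Part 3 now applies. In the uniqueness argument, $\mathcal F$ adds only a finite constant to a directional derivative equal to $+\infty$. ∎
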